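\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mA}{\mathcal{A}}

\begin{document}

\title{Dvoretzky- and Krivine-type theorems for purely unrectifiable subsets of $L_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} Let $1\le p\le\infty$ and $\ep>0$. We prove that a purely $1$-unrectifiable subset of $L_p$ whose closed balls are compact embeds with distortion $1+\ep$ into every Banach space containing $\ell_p^n$ uniformly. This was known for locally finite sets and $p=2$. The result is sharp in two senses: (1) These sets are the only closed sets for which the conclusion survives the addition of any relatively compact set of isolated points. (2) The relative error at distance $t$ can be reduced from $\ep$ to a gauge $\omega(t)$ if and only if $\int_1^\infty\omega(t)^{1/q}\,dt/t=\infty$, where $q=\min\{p,2\}$ for $p<\infty$ and $q=1$ for $p=\infty$.

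\section{Introduction}

We work with real Banach spaces, and $L_p$ means $L_p[0,1]$. A Banach space {\it contains $\ell_p^n$ uniformly} if, for some $K<\infty$ and all $n$, it has a subspace at Banach--Mazur distance at most $K$ from $\ell_p^n$. We start from the theorems of Dvoretzky and Krivine.

\begin{theorem}[\cite{Dvo61,Kri76}, see also \cite{MS86}]\label{T:DK}
Each infinite-dimensional Banach space contains $\ell_2^n$ uniformly. If $1\le p\le\infty$ and $X$ contains $\ell_p^n$ uniformly, then it does so with every $K>1$.
\end{theorem}

A map $f$ from a metric space $(\mM,d)$ into a Banach space is a {\it $D$-bilipschitz embedding} if, after multiplication by a positive scalar, it satisfies
\[d(x,y)\le\|f(x)-f(y)\|\le D\,d(x,y)\qquad(x,y\in\mM).\]
We say that $\mM$ {\it embeds almost isometrically} into $X$ if such an embedding exists for each $D>1$. The space $\mM$ is {\it locally finite} if its balls are finite, and {\it proper} if its closed balls are compact; the word ``proper'' has no other meaning below. It is {\it purely $1$-unrectifiable} if it contains no bilipschitz image of a compact subset of $\R$ of positive measure.

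Catrina, Ostrovska, and Ostrovskii obtained the following metric version of the Dvoretzky theorem.

\begin{theorem}[{\cite[Theorem 1.2]{COO25}}]\label{T:COO}
Locally finite subsets of $\ell_2$ embed almost isometrically into all infinite-dimensional Banach spaces.
\end{theorem}

Our main result weakens the hypothesis on the set and covers all values of $p$.

\begin{theorem}\label{T:Main}
Let $1\le p\le\infty$. Each proper purely $1$-unrectifiable subset of $L_p$ embeds almost isometrically into each Banach space containing $\ell_p^n$ uniformly. In particular:
\begin{enumerate}[{\bf (a)}]
\item proper purely $1$-unrectifiable subsets of $\ell_2$ embed almost isometrically into all infinite-dimensional Banach spaces;
\item proper purely $1$-unrectifiable metric spaces embed almost isometrically into all Banach spaces without finite cotype.
\end{enumerate}
\end{theorem}

Item {\bf (b)} is the case $p=\infty$, because $L_\infty$ contains all separable metric spaces isometrically and, by the Maurey--Pisier theorem \cite{MS86}, a space without finite cotype contains $\ell_\infty^n$ uniformly. Item {\bf (a)} applies to countable proper sets and, more generally, to proper sets of zero length. It also applies to the snowflake $(\mM,\|x-y\|^\alpha)$, $0<\alpha<1$, of any proper $\mM\subset\ell_2$, since this space is isometric to a subset of $\ell_2$ \cite{Sch38} and is purely $1$-unrectifiable (see \cite{AGPP22}). So the sets in question can be connected and infinite-dimensional.

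Isometric embeddings need not exist in Theorem \ref{T:COO} \cite[Theorem 1.8]{OO19b}. We determine how closely they can be approached at large distances.

\begin{definition}
A {\it gauge} is a non-increasing function $\omega:(0,\infty)\to(0,1)$ such that $t\omega(t)$ is non-decreasing. A map $f:\mM\to X$ is an {\it $\omega$-embedding} if
\[\left|\frac{\|f(x)-f(y)\|}{d(x,y)}-1\right|\le\omega(d(x,y))\qquad(x\ne y).\]
\end{definition}

Throughout the paper,
\[q=\min\{p,2\}\ \hbox{ if }1\le p<\infty,\qquad q=1\ \hbox{ if }p=\infty.\]

\begin{theorem}\label{T:Gauge}
For $1\le p\le\infty$ and a gauge $\omega$, the following are equivalent:
\begin{enumerate}[{\rm (i)}]
\item $\displaystyle\int_1^\infty\omega(t)^{1/q}\,\frac{dt}t=\infty$.
\item Each proper purely $1$-unrectifiable subset of $L_p$ has an $\omega$-embedding into each Banach space containing $\ell_p^n$ uniformly.
\item Each locally finite subset of $L_p$ has an $\omega$-embedding into each Banach space containing $\ell_p^n$ uniformly.
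\end{enumerate}
\end{theorem}

Constant gauges give Theorem \ref{T:Main}. For $\beta\ge1$ and $0<\ep<1$, the gauge $\ep\,(\ln(e^\beta+t))^{-\beta}$ satisfies (i) exactly when $\beta\le q$. Thus in Theorem \ref{T:COO} the relative error can be made to decay as $(\ln t)^{-2}$, and the exponent $2$ cannot be increased.
\medskip

Let us place these theorems among earlier results. Bilipschitz embeddability of locally finite subsets of $L_p$ into spaces containing $\ell_p^n$ uniformly was proved in \cite{BL08} for $p=\infty$, in \cite{Ost09} for $p=2$, and in \cite{Bau12} for all $p$. Ostrovskii \cite{Ost12} replaced $L_p$ by any space $W$ finitely representable in the target. In that generality Catrina and Ostrovskii \cite{CO23} obtained distortion $3+\ep$. For $W=L_p$, $p\ne2$, this seems to be the best bound in the literature that is valid for all targets. Distortion $1+\ep$ was reached in \cite{OO19} for special targets, such as $\ell_p$. Theorem \ref{T:Main} answers \cite[Problem 3]{COO25} affirmatively for $W=L_p$.

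For general proper sets, embeddings weaker than bilipschitz ones were constructed in \cite{Bau12,BL15}. Some hypothesis besides properness is needed in Theorem \ref{T:Main}: by \cite{BL15}, there is a compact subset of $\ell_2$ with no bilipschitz embedding into $\ell_1$.

Integrals like the one in (i) are known from the stability theory of isometries defined on a whole Banach space, where their convergence produces a linear isometry. See \cite{LS85} for surjective maps and \cite{CFLS19} for maps into uniformly convex spaces.
\medskip

The proof of (i)$\Rightarrow$(ii) develops the plan of \cite{COO25} and the logarithmic spiral gluing of \cite{OO19}. It has three steps:

\begin{itemize}
\item Theorem \ref{T:AUC} extends the almost-unconditionality theorem of \cite{COO25} to $\ell_p^n$. The tool is a stabilization principle from \cite{ORS93}.
\item Theorem \ref{T:Bend} bends one copy of $L_p$ into another with an error proportional to the $q$th power of the speed. The norm of the sum need not be smooth.
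\item Section \ref{S:Constr} carries out the bending both far from the origin and at small distances. The latter is made possible by the locally flat functions of \cite{AGPP22}.
\end{itemize}

The implication (ii)$\Rightarrow$(iii) is trivial, and (iii)$\Rightarrow$(i) is proved in Section \ref{S:Gauge}.
\medskip

We also show, in Section \ref{S:Class}, that the class of sets in Theorem \ref{T:Main} is the largest one that tolerates small enlargements. Let $\mA\subset\mM$ be metric spaces isometric to subsets of $L_p$. We call $\mM$ a {\it discrete extension} of $\mA$ if $\mM\setminus\mA$ consists of isolated points of $\mM$ and has compact closure in $\mM$. Put
\[X_{p,r}=\Big(\bigoplus_{n=1}^\infty\ell_p^n\Big)_r,\qquad Y_1=X_{1,2},\qquad Y_p=X_{p,1}\ \hbox{ for }p>1.\]

\begin{theorem}\label{T:Class}
For $1\le p\le\infty$ and a closed set $\mA\subset L_p$, the following are equivalent:
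\begin{enumerate}[{\rm (i)}]
\item $\mA$ is proper and purely $1$-unrectifiable.
\item Each discrete extension of $\mA$ embeds almost isometrically into each Banach space containing $\ell_p^n$ uniformly.
\item Each discrete extension of $\mA$ embeds almost isometrically into $Y_p$.
\end{enumerate}
\end{theorem}

For example, Theorem \ref{T:Main} fails for a compact set made of a segment and a sequence of isolated points. So ``zero length'' cannot be relaxed to ``finite length''. The segment itself embeds into all these spaces, and we do not claim a description of the individual sets that do so.

Our terminology is that of \cite{BL00,LT79,MS86}. The unit sphere of $E$ is denoted by $S(E)$. The letter $C$ denotes constants that depend only on $p$ and may change from line to line, and $O(c)$ is a number or a vector of norm at most $Cc$.

\section{Almost-unconditionality for two copies of $\ell_p^N$}

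A norm $\|\cdot\|_Z$ on $\R^2$ will be called {\it unconditional} if $\|(\pm a,\pm b)\|_Z=\|(a,b)\|_Z$ and $\|(1,0)\|_Z=\|(0,1)\|_Z=1$. Any seminorm with these properties satisfies
\[\max\{|a|,|b|\}\le\|(a,b)\|_Z\le|a|+|b|,\]
and hence is a norm. A linear operator $U$ is a {\it $\delta$-isometry} if $(1-\delta)\|x\|\le\|Ux\|\le\|x\|$ for all $x$.

\begin{theorem}\label{T:AUC}
For $n\in\N$ and $\delta\in(0,1)$ there is $N=N(n,\delta)$ with the following property. If $X$ is a Banach space and $U,V:\ell_p^N\to X$ are $\delta$-isometries, then there are linear isometric embeddings $I,I':\ell_p^n\to\ell_p^N$ and an unconditional norm $\|\cdot\|_Z$ such that
\[\big|\,\|UIx+VI'y\|-\|(\|x\|,\|y\|)\|_Z\big|\le17\delta(\|x\|+\|y\|)\qquad(x,y\in\ell_p^n).\]
\end{theorem}

We use the Second Stabilization Principle of Odell, Rosenthal, and Schlumprecht. Block subspaces of $\ell_p^N$ are isometric to spaces $\ell_p^n$, so for the unit vector basis the principle reads as follows.

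\begin{lemma}[{\cite[Sections 1 and 3]{ORS93}}]\label{L:ORS}
For $n\in\N$ and $\delta>0$ there is $N$ such that each $1$-Lipschitz function $\ell_p^N\to\R$ has oscillation at most $\delta$ on the unit sphere of some subspace isometric to $\ell_p^n$.
\end{lemma}

By iteration, the same holds simultaneously for a finite family of functions, with $N$ depending also on the size of the family. The passage to two variables below is a finite version of the argument in \cite[Theorem 6]{ORS93}.

\begin{proof}[Proof of Theorem \ref{T:AUC}]
Fix a finite $\delta$-net $\Lambda$ in $[0,1]$. Choose $m$ so that Lemma \ref{L:ORS} holds in $\ell_p^m$ for $|\Lambda|$ functions, and fix a finite $\delta$-net $\Gamma$ in $S(\ell_p^m)$. Choose $N\ge m$ so that the lemma holds in $\ell_p^N\supset\ell_p^m$ for $|\Lambda||\Gamma|$ functions.

Put $F_t(x,y)=\|(1-t)Ux+tVy\|$ for $0\le t\le1$. This function is $1$-Lipschitz in $x$ and in $y$. For unit vectors $x,y$ it is $2$-Lipschitz in $t$.

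Take a copy $G\subset\ell_p^N$ of $\ell_p^n$ such that all $F_t(\cdot,y)$ with $t\in\Lambda$, $y\in\Gamma$ oscillate by at most $\delta$ on $S(G)$, and fix $x_0\in S(G)$. Then take a copy $H\subset\ell_p^m$ of $\ell_p^n$ such that all $F_t(x_0,\cdot)$ with $t\in\Lambda$ oscillate by at most $\delta$ on $S(H)$, and fix $y_0\in S(H)$. For $x\in S(G)$, $y\in S(H)$, and $t\in\Lambda$ we have
\[|F_t(x,y)-F_t(x_0,y)|\le3\delta,\qquad|F_t(x_0,y)-F_t(x_0,y_0)|\le\delta.\]
Therefore $|F_t(x,y)-F_t(x_0,y_0)|\le8\delta$ for all $t\in[0,1]$. The formula
\[\|(a,b)\|_Z=\max_\pm\left\|a\frac{Ux_0}{\|Ux_0\|}\pm b\frac{Vy_0}{\|Vy_0\|}\right\|\]
defines an unconditional norm, and $\|(1-t,t)\|_Z$ is within $\delta$ of $\max_\pm F_t(x_0,\pm y_0)$. Hence it is within $17\delta$ of $F_t(x,y)$ for all $x\in S(G)$, $y\in S(H)$. By homogeneity, any linear isometries $I,I'$ of $\ell_p^n$ onto $G,H$ have the required property.
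\end{proof}

\begin{lemma}\label{L:Chain}
Let $X$ contain $\ell_p^n$ uniformly. For $j\ge0$, let $E_j$ be isometric to some $\ell_p^{n_j}$ and let $\gamma_j\in(0,1)$. Then there are operators $J_j:E_j\to X$ and unconditional norms $\|\cdot\|_{Z_j}$ such that, for $x\in E_j$ and $y\in E_{j+1}$,
\[\big|\,\|J_jx+J_{j+1}y\|-\|(\|x\|,\|y\|)\|_{Z_j}\big|\le\gamma_j(\|x\|+\|y\|).\]
\end{lemma}

\begin{proof}
We alternate two kinds of sums, as in \cite[Lemma 4.1]{COO25}. Take a decreasing sequence $\delta_i>0$ with $17\delta_i\le\min\{\gamma_{2i},\gamma_{2i+1}\}$. Put $N_i=N(\max\{n_{2i},n_{2i+1}\},\delta_i)$ and $N_{-1}=0$. For each $i\ge0$, Theorem \ref{T:DK} gives a $\delta_i$-isometry of $\ell_p^{N_{i-1}}\oplus_p\ell_p^{N_i}$ into $X$. Denote its restrictions to the two summands by $V_{i-1}$ and $U_i$.

Theorem \ref{T:AUC}, applied to $U_i$ and $V_i$, gives $Z_{2i}$ and isometric embeddings $I_i,I_i'$ of $E_{2i},E_{2i+1}$ into $\ell_p^{N_i}$. Set $J_{2i}=U_iI_i$ and $J_{2i+1}=V_iI_i'$. This settles even $j$. Since $V_i$ and $U_{i+1}$ are the two parts of one $\delta_{i+1}$-isometry, the inequality for $j=2i+1$ holds with $Z_j=\ell_p^2$.
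\end{proof}

\section{Bending with an error of order $q$}

For an unconditional norm $\|\cdot\|_Z$, let $L_p\oplus_ZL_p$ be the direct sum normed by $\|(\|x\|,\|y\|)\|_Z$. We join the embeddings of $L_p$ onto its two summands by a path of isometric embeddings.

\begin{theorem}\label{T:Bend}
For each unconditional norm $\|\cdot\|_Z$ there is a $C$-Lipschitz map $(a,b):\R\to[0,1]^2$, equal to $(1,0)$ on $(-\infty,\frac12]$ and to $(0,1)$ on $[1,\infty)$, such that the operators $B_\tau x=(a(\tau)x,b(\tau)x)$ from $L_p$ into $L_p\oplus_ZL_p$ satisfy
\[\big|\,\|B_\tau v+(B_\tau-B_\sigma)y\|-1\big|\le C|\tau-\sigma|^q(\|y\|+\|y\|^q)\]
for all $v\in S(L_p)$, $y\in L_p$, and $|\tau-\sigma|\le1$.
\end{theorem}

The constant does not depend on $Z$, although $S(Z)$ may have corners. We achieve this by moving along $S(Z)$ slowly where the maximal function of its curvature is large.

\begin{proposition}\label{P:Param}
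There is a map $u=(a,b):\R\to S(Z)\cap[0,1]^2$, equal to $(1,0)$ on $(-\infty,\frac12]$ and to $(0,1)$ on $[1,\infty)$, such that $\sqrt a$ and $\sqrt b$ are $C$-Lipschitz and, for all $\tau,\sigma,\lambda\in\R$,
\begin{equation}\label{E:Second}
\big|\,\|u(\tau)+\lambda(u(\tau)-u(\sigma))\|_Z-1\big|\le C(\tau-\sigma)^2(|\lambda|+\lambda^2).
\end{equation}
\end{proposition}

\begin{proof}
For $t\in\R$ put $e(t)=(1-t,t)$ and $\nu(t)=\|e(t)\|_Z$. The function $\nu$ is convex and $2$-Lipschitz, and $\frac12\le\nu\le1$ on $[0,1]$. Its distributional second derivative $\nu''$ is a positive measure of mass at most $4$. Let $\mu$ be the sum of $\nu''$ and the unit point masses at $0$ and $1$. Let $\mu^*(t)$ be the supremum of $\mu(I)/|I|$ over bounded nondegenerate intervals $I\ni t$.

The Hardy--Littlewood inequality $|\{\mu^*>s\}|\le C/s$ gives
\[L:=\int_0^1\sqrt{\mu^*}\le C.\]
The point masses give $\mu^*(t)\ge\max\{1/t,1/(1-t)\}$ on $(0,1)$. For $\frac12\le\tau\le1$ define $t(\tau)\in[0,1]$ by $\int_0^{t(\tau)}\sqrt{\mu^*}=(2\tau-1)L$. Extend it by $0$ to the left and by $1$ to the right. Then
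\begin{equation}\label{E:Length}
\left|\int_{t(\sigma)}^{t(\tau)}\sqrt{\mu^*}\right|\le2L|\tau-\sigma|.
\end{equation}
Consequently $t$, $\sqrt t$, and $\sqrt{1-t}$ are $C$-Lipschitz functions of $\tau$. Set $u(\tau)=e(t(\tau))/\nu(t(\tau))$. Only \eqref{E:Second} remains to be proved.

Write $t=t(\tau)$, $t'=t(\sigma)$, $l=|t-t'|$, $h=|\tau-\sigma|$, and $z=u(\tau)+\lambda(u(\tau)-u(\sigma))$. We may assume that $l>0$. If $|\lambda|l>\frac1{16}$, then
\[|\,\|z\|_Z-1|\le|\lambda|\,\|u(\tau)-u(\sigma)\|_Z\le C|\lambda|l\le C\lambda^2l^2\le C\lambda^2h^2.\]

Now let $|\lambda|l\le\frac1{16}$. Take a norm-one functional $z^*$ with $z^*(u(\tau))=1$, and put $\chi(w)=\|w\|_Z-z^*(w)\ge0$. Then
\begin{equation}\label{E:Chi}
\|z\|_Z-1=\chi(z)+\lambda\chi(u(\sigma)).
\end{equation}
Let $\kappa\ge1$ and $I=[t-\kappa l,t+\kappa l]$. Between $t$ and $t'$ we have $\mu^*\ge\mu(I)/(2\kappa l)$, so \eqref{E:Length} yields $l\mu(I)\le8L^2\kappa h^2$. The convex function $\chi\circ e$ attains its minimum $0$ at $t$ and has second derivative $\nu''$. Hence $\chi(e(s))\le|s-t|\mu(I)$ for $s\in I$. Taking $\kappa=\max\{1,|\xi|\}$, we get
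\begin{equation}\label{E:Chi2}
\chi(e(t+\xi l))\le Ch^2(|\xi|+\xi^2)\qquad(\xi\in\R).
\end{equation}
In particular, $\chi(u(\sigma))\le Ch^2$. Since $|1/\nu(t)-1/\nu(t')|\le8l$, the number $\gamma=(1+\lambda)/\nu(t)-\lambda/\nu(t')$ lies in $[\frac12,\frac52]$. The map $e$ is affine, so
\[z=\gamma\,e\left(t+\frac{\lambda(t-t')}{\gamma\nu(t')}\right).\]
Thus \eqref{E:Chi2}, with $|\xi|\le4|\lambda|$, gives $\chi(z)\le Ch^2(|\lambda|+\lambda^2)$. Now \eqref{E:Second} follows from \eqref{E:Chi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Bend}]
Take $u=(a,b)$ from Proposition \ref{P:Param}. It is $C$-Lipschitz, which is all that is needed when $q=1$. Let $1<p<\infty$, $h=|\tau-\sigma|\in(0,1]$, and $s=\|y\|$. Let $v^*$ be the norming functional of $v$, and put $\lambda=v^*(y)$, so that $|\lambda|\le s$.

The modulus of smoothness of $L_p$ has power type $q$ \cite[Section 1.e]{LT79}. Thus, for all $z\in L_p$,
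\[0\le\|v+z\|-1-v^*(z)\le\|v+z\|+\|v-z\|-2\le C\|z\|^q.\]
For $\alpha\ge0$, the nonnegative number $\|\alpha v+z\|-\alpha-v^*(z)$ is therefore at most $C\alpha^{1-q}\|z\|^q$ if $\alpha>0$. It is also always at most $2\|z\|$.

Take $\alpha=a(\tau)$ and $z=(a(\tau)-a(\sigma))y$. As $\sqrt a$ is $C$-Lipschitz, $\|z\|\le Ch(\sqrt\alpha+h)s$. If $h\le\sqrt\alpha$, the first bound is at most $C\alpha^{1-q/2}h^qs^q\le Ch^qs^q$. Otherwise the second bound is at most $Ch^2s\le Ch^qs$. The same estimates hold for $b$. It follows that
\[\|B_\tau v+(B_\tau-B_\sigma)y\|=\|u(\tau)+\lambda(u(\tau)-u(\sigma))\|_Z+O(h^q(s+s^q)).\]
The $Z$-norm on the right differs from $1$ by at most $C\min\{hs,\,h^2s+h^2s^2\}$. Using the first expression if $hs\ge1$ and the second if $hs<1$, we bound this by $Ch^q(s+s^q)$.
\end{proof}

We now connect infinitely many bendings inside $X$. Here and in the next section we use the following consequence of the density of simple functions: for a compact set $K\subset L_p$ and $\delta>0$, there is a conditional expectation $P$ with respect to a finite measurable partition such that $\|Px-x\|\le\delta$ on $K$. It has norm $1$, and its range is isometric to some $\ell_p^n$.

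\begin{proposition}\label{P:Path}
Let $X$ contain $\ell_p^n$ uniformly, let $K_0\subset K_1\subset\cdots$ be nonempty compact subsets of $L_p$, and let $1\ge\delta_0\ge\delta_1\ge\cdots>0$. There are operators $T_\tau:L_p\to X$, $\tau\ge0$, such that:
\begin{enumerate}[{\bf (a)}]
\item $\|T_\tau-T_\sigma\|\le C|\tau-\sigma|$.
\item If $0\le\sigma\le\tau$, $k=\lfloor\tau\rfloor$, $v,y\in K_k$, and $\|v\|=1$, then
\[\big|\,\|T_\tau v+(T_\tau-T_\sigma)y\|-1\big|\le\delta_k+C(\tau-\sigma)^q(\|y\|+\|y\|^q).\]
\end{enumerate}
\end{proposition}

\begin{proof}
The sets $K_j'=\{\alpha v+\beta y:v,y\in K_{j+1},\ |\alpha|,|\beta|\le1\}$ are compact and increasing. Choose conditional expectations $P_j$ with $\|P_jz-z\|\le\delta_{j+1}/4$ on $K_j'$. Then $P_{j+1}$ satisfies the same bound on $K_j'$. Apply Lemma \ref{L:Chain} to $E_j=P_jL_p$, with $\gamma_j$ so small that $\gamma_j\|z\|\le\delta_{j+1}/4$ on $K_j'$. We obtain $\|J_j\|\le2$ and
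\begin{equation}\label{E:Model}
\big|\,\|J_jP_jz+J_{j+1}P_{j+1}z'\|-\|(\|z\|,\|z'\|)\|_{Z_j}\big|\le\delta_{j+1}\qquad(z,z'\in K_j').
\end{equation}
Let $(a_j,b_j)$ be given by Theorem \ref{T:Bend} for $Z_j$, and put
\[T_\tau=a_j(\tau-j)J_jP_j+b_j(\tau-j)J_{j+1}P_{j+1}\qquad(j\le\tau\le j+\tfrac32).\]
On $[j+1,j+\frac32]$ both applicable formulas give $J_{j+1}P_{j+1}$. So $T_\tau$ is well defined, and {\bf (a)} holds.

If $\tau-\sigma\le\frac12$, let $j=\lfloor\sigma\rfloor$. Then $\sigma,\tau\in[j,j+\frac32]$ and $k\le j+1$, so {\bf (b)} follows from \eqref{E:Model} and Theorem \ref{T:Bend}. In particular, $|\,\|T_\tau v\|-1|\le\delta_k$. If $\tau-\sigma>\frac12$, we combine this inequality with {\bf (a)} and with $\tau-\sigma\le2(\tau-\sigma)^q$.
\end{proof}

\section{Construction of the $\omega$-embedding}\label{S:Constr}

A Lipschitz map $g$ from a compact metric space into a Banach space is {\it locally flat} if $\|g(x)-g(y)\|/d(x,y)\to0$ uniformly as $d(x,y)\to0$. Unrectifiability is used only in the next lemma, which we prove at the end of the section.

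\begin{lemma}\label{L:Flat}
Let $K\subset L_p$ be compact and purely $1$-unrectifiable, and let $\beta>0$. There is a locally flat $2$-Lipschitz map $g:K\to L_p$ with $\|g(x)-x\|\le\beta$ for all $x\in K$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T:Gauge}, {\rm (i)$\Rightarrow$(ii)}]
Let $\mM\subset L_p$ be proper and purely $1$-unrectifiable, translated so that $0\in\mM$, and let $X$ contain $\ell_p^n$ uniformly. Fix $\eta\in(0,1)$, to be specified at the end. For $r\ge0$ put
\[\theta(r)=\eta\int_1^{\max\{r,1\}}\omega(t)^{1/q}\,\frac{dt}t.\]
This function is continuous and non-decreasing. By (i) it is unbounded, so $R(\tau)=\max\{r:\theta(r)\le\tau\}$ is finite for each $\tau\ge0$. For $j\ge0$ consider the compact set
\[\mM_j=\{x\in\mM:\|x\|\le R((j+1)\eta)\}.\]

Starting with $\rho_0=1$, we choose maps $w_j$ and numbers $\rho_{j+1}$ recursively. Given $\rho_j$, apply Lemma \ref{L:Flat} to $\mM_j$ with $\beta=2^{-j}\rho_j$. Set $w_j(x)=x-g(x)$ on $\mM_j$ and $w_j=0$ on $\mM\setminus\mM_j$. Then $w_j$ is $3$-Lipschitz on $\mM_j$, and
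\begin{equation}\label{E:Small}
\|w_j(x)\|\le2^{-j}\rho_j\qquad(x\in\mM).
\end{equation}
By local flatness, there is $\rho_{j+1}\in(0,\rho_j/2]$ such that
\begin{equation}\label{E:Ident}
\|w_j(x)-w_j(y)-(x-y)\|\le2^{-j}\|x-y\|
\end{equation}
whenever $x,y\in\mM_j$ and $\|x-y\|\le\rho_{j+1}$.

Let $K_k$ consist of $0$ and of all vectors $\frac{x-y}{\|x-y\|}$ and $\frac y{\|x-y\|}$, where
\[x,y\in\mM,\qquad\|x\|,\|y\|\le R(k+1),\qquad\|x-y\|\ge\rho_{\lceil(k+1)/\eta\rceil}.\]
These sets are compact and increasing. Apply Proposition \ref{P:Path} with $\delta_k=\eta\,\omega(2R(k+1))$, and define
\[D_j(r)=T_{\max\{\theta(r),(j+1)\eta\}}-T_{\max\{\theta(r),j\eta\}}.\]
Then $\|D_j(r)\|\le C\eta$, and $D_j(r)=0$ for $r\ge R((j+1)\eta)$. The embedding is
\begin{equation}\label{E:Phi}
\Phi(x)=T_{\theta(\|x\|)}x+\sum_{j=0}^\infty D_j(\|x\|)w_j(x).
\end{equation}
By \eqref{E:Small}, the series converges and its sum is $O(\eta)$.

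Take distinct $x,y\in\mM$ with $r=\|x\|\ge s=\|y\|$, and write
\[d=\|x-y\|,\qquad\tau=\theta(r),\qquad\sigma=\theta(s),\qquad h=\tau-\sigma.\]
Note that $r-s\le d\le2r$. The increment of the first term in \eqref{E:Phi} is
\begin{equation}\label{E:Incr}
T_\tau x-T_\sigma y=T_\tau(x-y)+(T_\tau-T_\sigma)y.
\end{equation}

{\bf Case 1.} $d\ge1$. For $t\le r$ we have $\omega(t)\le\omega(r)r/t$. Hence, if $s>0$,
\[h\le q\eta\,\omega(r)^{1/q}\left(\left(\frac rs\right)^{1/q}-1\right)\le2\eta\left(\frac{r\,\omega(r)}s\right)^{1/q}\frac{r-s}r.\]
Since $\omega(r)\le\omega(d/2)\le2\omega(d)$, this gives
\[h^q\left(\frac sd+\frac{s^q}{d^q}\right)\le4\eta\,\omega(r)\left(\left(\frac dr\right)^{q-1}+\left(\frac sr\right)^{q-1}\right)\le24\eta\,\omega(d).\]
If $s=0$, the left-hand side vanishes.

Let $k=\lfloor\tau\rfloor$. Then $r\le R(k+1)$, so $(x-y)/d$ and $y/d$ belong to $K_k$, and $\delta_k\le\eta\,\omega(d)$. By Proposition \ref{P:Path}\,{\bf (b)}, the vector \eqref{E:Incr} has norm $d+O(\eta\,d\,\omega(d))$. The series in \eqref{E:Phi} contributes $O(\eta)$, and $d\,\omega(d)\ge\omega(1)$. Therefore
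\begin{equation}\label{E:Final}
\big|\,\|\Phi(x)-\Phi(y)\|-d\,\big|\le\frac{C\eta}{\omega(1)}\,d\,\omega(d).
\end{equation}

{\bf Case 2.} $d<1$. Choose $m\ge0$ with $\rho_{m+1}\le d<\rho_m$. The definition of $\theta$ gives $h\le\eta d$ and $sh\le\eta d$. So \eqref{E:Incr} equals $T_\tau(x-y)+O(\eta d)$. The increment of the series is
\[\sum_jD_j(r)(w_j(x)-w_j(y))+\sum_j(D_j(r)-D_j(s))w_j(y).\]
The second sum is $O(\eta d)$, by \eqref{E:Small} and the bound $\|D_j(r)-D_j(s)\|\le Ch$. In the first sum, $D_j(r)\ne0$ implies $x,y\in\mM_j$. Its terms are of three kinds:
\begin{itemize}
\item For $j<m$ we have $d\le\rho_{j+1}$. By \eqref{E:Ident}, the term is $D_j(r)(x-y)+O(2^{-j}\eta d)$.
\item For $j=m$ the term is $O(\eta d)$, because $w_m$ is $3$-Lipschitz on $\mM_m$.
\item For $j>m$ we have $\rho_j\le d$. By \eqref{E:Small}, the term is $O(2^{-j}\eta d)$.
\end{itemize}
The sum $T_\tau+\sum_{j<m}D_j(r)$ telescopes to $T_{\tau'}$, where $\tau'=\max\{\tau,m\eta\}$. Thus
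\[\Phi(x)-\Phi(y)=T_{\tau'}(x-y)+O(\eta d).\]
Let $k=\lfloor\tau'\rfloor$. Then $r\le R(k+1)$ and $m+1\le\lceil(k+1)/\eta\rceil$, so $(x-y)/d\in K_k$. Proposition \ref{P:Path}\,{\bf (b)}, with both parameters equal to $\tau'$, now yields $\|\Phi(x)-\Phi(y)\|=d+O(\eta d)$. Since $\omega(d)\ge\omega(1)$, we obtain \eqref{E:Final} again.
\medskip

The constant in \eqref{E:Final} depends only on $p$. Choosing $\eta\le\omega(1)/C$ makes $\Phi$ an $\omega$-embedding.
\end{proof}

The proof of Lemma \ref{L:Flat} rests on a theorem of Aliaga, Gartland, Petitjean, and Proch\'azka, which is closely related to the work of Bate \cite{Bat20}.

\begin{theorem}[{\cite[Theorem A]{AGPP22}}]\label{T:AGPP}
If $K$ is a compact purely $1$-unrectifiable metric space, then there is $L<\infty$ such that, for all $x,y\in K$, some locally flat $L$-Lipschitz function $\psi:K\to\R$ satisfies $\psi(x)-\psi(y)=d(x,y)$.
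\end{theorem}

\begin{proof}[Proof of Lemma \ref{L:Flat}]
We begin with a standard lattice argument (cf.\ \cite[Chapter 4]{Wea18}). Let $\phi:K\to\R$ be $1$-Lipschitz and let $F$ be a finite $\delta$-net in $K$. For $x,y\in F$, Theorem \ref{T:AGPP} gives, after an affine change, a locally flat $L$-Lipschitz function $\psi_{xy}$ that agrees with $\phi$ at $x$ and $y$. The function $\max_{x\in F}\min_{y\in F}\psi_{xy}$ is locally flat, $L$-Lipschitz, and equal to $\phi$ on $F$. So it is within $(L+1)\delta$ of $\phi$ on $K$.

Take a conditional expectation $P$ of finite rank with $\|Px-x\|\le\beta/2$ on $K$, and apply the previous paragraph to its coordinates. We find $L'<\infty$ such that $P|_K$ is a uniform limit of locally flat $L'$-Lipschitz maps $K\to L_p$.

The constant $L'$ depends on $P$. We remove this dependence by the familiar device of averaging over separated scales. Fix an integer $n\ge2L'$ and put $r_0=\beta$. For $i=1,\dots,n$, first choose a locally flat $L'$-Lipschitz map $g_i$ with $\|g_i(x)-Px\|\le r_{i-1}/4$ on $K$. Then choose $r_i\in(0,r_{i-1})$ so that $\|g_i(x)-g_i(y)\|\le\|x-y\|$ whenever $\|x-y\|<r_i$. These choices ensure that
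\[\|g_i(x)-g_i(y)\|\le\tfrac32\|x-y\|\quad\hbox{unless}\quad r_i\le\|x-y\|<r_{i-1}.\]
Each pair $x,y$ is exceptional for at most one $i$. Hence $g=\frac1n\sum_ig_i$ has Lipschitz constant at most $\frac32+L'/n\le2$. It is locally flat and lies within $\beta$ of the identity.
\end{proof}

\section{Counterexamples for larger classes of sets}\label{S:Class}

In this section and the next, $Q_N$ is the projection in $X_{p,r}$ that annihilates the first $N$ summands and fixes the others. For $p>1$ the proof below is a form of Enflo's approximate midpoint argument, see \cite[Chapter 10]{BL00}.

\begin{proof}[Proof of Theorem \ref{T:Class}]
A discrete extension adds to $\mA$ an at most countable set with compact closure. This preserves properness and pure $1$-unrectifiability, so (i)$\Rightarrow$(ii) follows from Theorem \ref{T:Main}. The implication (ii)$\Rightarrow$(iii) is clear.

Suppose that (i) fails. We construct a discrete extension $\mM$ of $\mA=\mA\times\{0\}$ inside $L_p\oplus_p\ell_p$, which is isometric to a subspace of $L_p$. The construction involves a number $R\ge1$. Given $R$, we put $t=1$ if $p=1$. If $p>1$, we choose $t\ge1$ so large that $\|(t,R)\|_p\le t+\frac16$.

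Let $f:\mM\to Y_p$ satisfy $d(x,y)\le\|f(x)-f(y)\|\le D\,d(x,y)$ with $D\le2$. In each of the two cases below we find vectors $v_\pm\in Y_p$ and $1$-separated sets $W_n\subset Y_p$ with $|W_n|=n$ such that, uniformly in $w\in W_n$ as $n\to\infty$,
\begin{gather}
\|v_+-v_-\|\ge2t,\qquad t\le\|v_+\|\le Dt,\qquad\|w\|\le DR+o(1),\label{E:W1}\\
\|w-v_\pm\|\le D\|(t,R)\|_p+o(1),\label{E:W2}\\
\|w-v_+\|\ge(\|w\|+\|v_+\|)/D-o(1)\quad\hbox{if }p=1.\label{E:W3}
\end{gather}

{\bf Case 1.} $\mA$ is not proper. Being complete, it contains a bounded infinite separated sequence. After rescaling, there are $a\in\mA$, $R\ge1$, and a $1$-separated sequence $(a_i)$ in $\mA$ with $d(a_i,a)\le R$. Let $\mM=\mA\cup\{(a,\pm te_1)\}$, and translate $f$ so that $f(a)=0$. Then $v_\pm=f(a,\pm te_1)$ and $W_n=\{f(a_1),\dots,f(a_n)\}$ satisfy \eqref{E:W1}--\eqref{E:W3}.
\medskip

{\bf Case 2.} There is a bilipschitz map $\gamma:K\to\mA$, where $K\subset\R$ is compact and has positive measure. Put $R=1$. Let $F_n$ be a finite $n^{-2}$-net in $\gamma(K)$, and let
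\[\mM=\mA\cup\{(b,e_i/n):n\in\N,\ b\in F_n,\ 1\le i\le n\}.\]
This is a discrete extension of $\mA$.

The map $f\circ\gamma$ extends to a Lipschitz map $\R\to Y_p$. As $Y_p$ is a separable dual space, the extension is differentiable almost everywhere \cite[Chapter 5]{BL00}. Choose a density point $s_0\in K$ at which it is differentiable. The derivative is nonzero because $f\circ\gamma$ is bilipschitz; let $v$ be its normalization. Put $a=\gamma(s_0)$ and $v_\pm=\pm tv$, and translate $f$ so that $f(a)=0$.

For each $c\in\R$, the set $K$ contains points of the form $s_0+c/n+o(1/n)$. Hence there are $a_n^\pm\in\gamma(K)$ with $nf(a_n^\pm)\to v_\pm$. They satisfy
\[t/D-o(1)\le n\,d(a_n^\pm,a)\le t+o(1).\]
Choose $b_n\in F_n$ with $d(b_n,a)\le n^{-2}$, and let $W_n=\{nf(b_n,e_i/n):1\le i\le n\}$. This set is $1$-separated. The distances from $(b_n,e_i/n)$ to $a$ and to $a_n^\pm$, multiplied by $n$, are $1+o(1)$ and $\|(n\,d(a_n^\pm,a),1)\|_p+o(1)$, respectively. This gives \eqref{E:W1}--\eqref{E:W3}.
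\medskip

It remains to bound $D$ away from $1$. Fix $N$. The operator $I-Q_N$ has finite rank, so for large $n$ it maps two points of $W_n$ to within $\frac13$ of each other. One of these points $w$ satisfies $\|Q_Nw\|\ge\frac13$. We thus obtain $n(N)\to\infty$ and $w_N\in W_{n(N)}$ with $\|Q_Nw_N\|\ge\frac13$. Note also that $Q_Nv_\pm\to0$.

If $p>1$, then $Y_p$ is an $\ell_1$-sum, and
\[\|w_N-v_+\|+\|w_N-v_-\|\ge\|v_+-v_-\|+2\|Q_Nw_N\|-o(1)\ge2t+\tfrac23-o(1).\]
With \eqref{E:W2} this gives $D\ge(t+\frac13)/(t+\frac16)$.

If $p=1$, then $Y_p$ is an $\ell_2$-sum. For large $N$ we have $\|w_N\|\le3R$, and so $\|w_N\|-\|(I-Q_N)w_N\|\ge1/(54R)$. Therefore
\begin{align*}
\|w_N-v_+\|^2&\le(\|(I-Q_N)w_N\|+\|v_+\|)^2+\|Q_Nw_N\|^2+o(1)\\
&\le(\|w_N\|+\|v_+\|)^2-\frac1{27R}+o(1).
\end{align*}
With \eqref{E:W3} this gives $(1-D^{-2})(5R)^2\ge1/(27R)$.

In both situations $D$ has a lower bound greater than $1$ that does not depend on $f$. So (iii) fails.
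\end{proof}

\section{Counterexamples for smaller gauges}\label{S:Gauge}

When $q<2$ we need a stability statement for Enflo's roundness inequality. For four points $z_0,z_1,z_2,z_3$, denote the sides and the normalized diagonals by
\begin{gather*}
s_1=\|z_1-z_0\|,\quad s_2=\|z_2-z_0\|,\quad s_3=\|z_3-z_1\|,\quad s_4=\|z_3-z_2\|,\\
d_1=2^{-1/q}\|z_3-z_0\|,\qquad d_2=2^{-1/q}\|z_1-z_2\|.
\end{gather*}
Put $\Sigma=\frac14\sum_is_i^2$ and $\Delta=\Sigma-\frac12(d_1^2+d_2^2)$.

\begin{lemma}\label{L:Square}
Let $1\le p<2$ or $p=\infty$. For any four points of $\ell_p^n$ we have $\Delta\ge0$ and
\[|s_1^2-s_2^2|\le C\Delta^{1/2}\Sigma^{1/2},\qquad d_1^2\le\frac{s_1^2+s_2^2}2+C\Delta^{1/q}\Sigma^{1-1/q}.\]
\end{lemma}

\begin{proof}
By homogeneity we may assume that $\Sigma=1$. Let $[s]_r$ and $[d]_r$ be the power means of order $r$ of the $s_i$ and of the $d_i$, and let $q'\in(2,\infty]$ be conjugate to $q$. Then
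\begin{equation}\label{E:Means}
[d]_q\le[d]_{q'}\le[s]_q\le[s]_2=1.
\end{equation}
Only the middle inequality needs an explanation. For $q=1$ it is the triangle inequality. For $1<q=p<2$ it follows from Clarkson's inequality
\[\left(\tfrac12\|a+b\|^{q'}+\tfrac12\|a-b\|^{q'}\right)^{1/q'}\le(\|a\|^q+\|b\|^q)^{1/q}\]
with $a=\frac12(z_1-z_0+z_3-z_2)$ and $b=\frac12(z_2-z_0+z_3-z_1)$, because $\|a\|^q+\|b\|^q\le2[s]_q^q$.

By H\"older's inequality, $[d]_2^2\le[d]_q[d]_{q'}\le[d]_q$. So $\Delta\ge1-[d]_q\ge0$, and $1-[d]_q^q\le2\Delta$. In view of \eqref{E:Means},
\begin{equation}\label{E:Deficit}
1-[s]_q^q\le2\Delta,\qquad0\le\delta:=[s]_q^q-[d]_q^q\le2\Delta.
\end{equation}
Since $q<2$, there is $c=c(q)>0$ with $t^{q/2}\le1+\frac q2(t-1)-c(t-1)^2$ on $[0,4]$. Averaging over $t=s_i^2$ and using \eqref{E:Deficit}, we get $\sum_i(s_i^2-1)^2\le C\Delta$. This proves the estimate for $|s_1^2-s_2^2|$.

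The estimate for $d_1^2$ follows from \eqref{E:Deficit} and the bounds $s_i\le2$, $\delta\le1$, once we show that
\begin{equation}\label{E:Diag}
d_1\le\left(\frac{s_1^q+s_2^q}2\right)^{1/q}+C\delta^{1/q}.
\end{equation}
For $q=1$, the bound $d_1\le[s]_1$ gives $d_1\le d_2+2\delta$, and $d_2\le\frac12(s_1+s_2)$.

Let $1<q<2$, and first suppose that the $z_i$ are real numbers. Let $\mu$ be the signed measure with masses $+1$ at $z_0,z_3$ and $-1$ at $z_1,z_2$. As in \cite{Sch38}, the formula $|t|^q=c_q\int_\R(1-\cos t\xi)|\xi|^{-1-q}\,d\xi$ gives
\[4\delta=\sum_is_i^q-|z_3-z_0|^q-|z_1-z_2|^q=\frac{c_q}2\int_\R|\hat\mu(\xi)|^2|\xi|^{-1-q}\,d\xi.\]
Put $\kappa=\min\{s_3,s_4\}$, and fix a smooth $\psi\ge0$ supported in $[-1,1]$ with $\psi(0)=1$. If $\kappa>0$, Fourier inversion and the Cauchy--Schwarz inequality yield
\[1\le\int\psi\left(\frac{t-z_3}\kappa\right)d\mu(t)\le C\int_\R|\hat\mu(\xi)|\,\kappa|\hat\psi(\kappa\xi)|\,d\xi\le C\delta^{1/2}\kappa^{-q/2}.\]
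Thus $\kappa\le C\delta^{1/q}$ in all cases, and
\[|z_3-z_0|\le\max\{s_1,s_2\}+\kappa\le(s_1^q+s_2^q)^{1/q}+C\delta^{1/q}.\]
For points of $\ell_q^n$, the quantities $s_i^q$ and $\delta$ are the sums of their values in the coordinates. So Minkowski's inequality gives \eqref{E:Diag}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Gauge}, {\rm (iii)$\Rightarrow$(i)}]
Suppose that the integral in (i) converges. By monotonicity, $\omega(t)\to0$ as $t\to\infty$, and $\sum_k\omega(\lambda^k)^{1/q}<\infty$ for each $\lambda>1$. We exhibit a locally finite set and a target space that violate (iii).
\medskip

{\bf Case 1.} $2\le p<\infty$, so that $q=2$. We use convergence along rays, a method from the stability theory of isometries (cf.\ \cite{CFLS19}). Let
\[\mM=\{0\}\cup\{\pm2^ke_i:1\le i\le k\}\subset\ell_p,\]
and suppose that $f:\mM\to X_{p,3/2}$ is an $\omega$-embedding with $f(0)=0$. For $z=(z_n)\in X_{p,3/2}$ write $|z|=(\|z_n\|)_n\in\ell_{3/2}$.

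Fix $e=\pm e_i$ and $t=2^k$ with $k\ge i$. The sequences
\[A=\frac{|f(te)|}t,\qquad B=\frac{|f(2te)-f(te)|}t,\qquad G=\frac{|f(2te)|}{2t}\]
have norms within $\omega(t)$ of $1$, and $0\le G\le\frac12(A+B)$. The modulus of convexity of $\ell_{3/2}$ has power type $2$ \cite[Section 1.e]{LT79}, so $\|A-B\|\le C\omega(t)^{1/2}$. Also,
\[\|\tfrac12(A+B)-G\|^{3/2}\le\|\tfrac12(A+B)\|^{3/2}-\|G\|^{3/2}\le C\omega(t).\]
Hence $\|A-G\|\le C\omega(2^k)^{1/2}$, which is summable in $k$. So $2^{-k}|f(2^ke)|$ converges in $\ell_{3/2}$. The summands of $X_{p,3/2}$ are finite-dimensional, and therefore the sequence $2^{-k}f(2^ke)$ is relatively compact.

Passing to a diagonal subsequence, we obtain in the limit an isometric embedding of $\{0\}\cup\{\pm e_i:i\in\N\}$ into $X_{p,3/2}$ that fixes $0$. It is odd, since $X_{p,3/2}$ is strictly convex. Thus there are unit vectors $y_i$ with $\|y_i\pm y_j\|=2^{1/p}$ for $i\ne j$. We may assume that they converge coordinatewise to some $y$. Then
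\[2^{3/(2p)}=\lim_i\lim_j\|y_i\pm y_j\|^{3/2}=\|y\pm y\|^{3/2}+2(1-\|y\|^{3/2}).\]
Comparing the two signs gives $y=0$, and then $p=\frac32$. This is a contradiction.
\medskip

{\bf Case 2.} $1\le p<2$ or $p=\infty$. The set $\mM\ni0$ will lie in $\ell_q$, which is isometric to a subspace of $L_p$. Suppose that $f:\mM\to X_{p,2}$ is an $\omega$-embedding with $f(0)=0$. For $N\in\N$ and $x\ne0$ put
\[m_N(x)=\|Q_Nf(x)\|^2/\|x\|^2.\]

Let $a,b$ be disjointly supported vectors of norm $t$ with $a,b,a+b\in\mM$. Apply Lemma \ref{L:Square} to the $n$th components of $f(0),f(a),f(b),f(a+b)$, and denote the resulting quantities by $\Sigma_n,\Delta_n$. Since $\|a\pm b\|=2^{1/q}t$, we have $\sum_n\Sigma_n\le4t^2$ and
\[\sum_n\Delta_n\le t^2(1+\omega(t))^2-t^2(1-\omega(t))^2=4t^2\omega(t).\]
Sum the inequalities of the lemma over $n>N$. Since $\Delta_n\ge0$, H\"older's inequality gives
\begin{gather}
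|m_N(a)-m_N(b)|\le C_0\,\omega(t)^{1/2},\label{E:Side}\\
m_N(a+b)\le\tfrac12(m_N(a)+m_N(b))+C_0\,\omega(t)^{1/q},\label{E:Up}
\end{gather}
where $C_0$ depends only on $p$. The errors in \eqref{E:Side} need not be summable over all scales, so we design $\mM$ to use this inequality rarely.

Put $t_k=2^{k/q}$. Choose positive integers $k_1<k_2<\cdots$ with $k_{i+1}-k_i\to\infty$ and
\[C_0\sum_{k\ge k_1}\omega(t_k)^{1/q}+C_0\sum_i\omega(t_{k_i})^{1/2}<\frac1{50}.\]
Take disjoint sets $I_i\subset\N\setminus\{1\}$ with $|I_i|=2^{k_{i+1}-k_i}$. Bisect each $I_i$ repeatedly down to singletons, and call the resulting sets, including $I_i$, its dyadic parts. Put $x_1=t_{k_1}e_1$ and $x_{i+1}=t_{k_i}\sum_{j\in I_i}e_j$, so that $\|x_i\|=t_{k_i}$. Let $\mM$ consist of $0$, $x_1$, and, for all $i\ge1$, the vectors
\[t_{k_i}\sum_{j\in J}e_j\quad(J\hbox{ a dyadic part of }I_i),\qquad x_i+t_{k_i}e_j\quad(j\in I_i).\]
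Each $i$ contributes finitely many vectors, all of norm at least $t_{k_i}$. So $\mM$ is locally finite.

Choose $N$ with $m_N(x_1)<\frac1{50}$. By \eqref{E:Side},
\[m_N(t_{k_i}e_j)\le m_N(x_i)+C_0\,\omega(t_{k_i})^{1/2}\qquad(j\in I_i).\]
Applying \eqref{E:Up} to successively larger dyadic parts, we get
\[m_N(x_{i+1})\le\max_{j\in I_i}m_N(t_{k_i}e_j)+C_0\sum_{k_i\le k<k_{i+1}}\omega(t_k)^{1/q}.\]
By induction, $m_N(t_{k_i}e_j)<\frac1{25}$ for all $i$ and all $j\in I_i$.

The vectors $f(t_{k_i}e_j)/t_{k_i}$, $j\in I_i$, have norm at most $2$, and for large $i$ they are $1$-separated. Their images under $Q_N$ have norm less than $\frac15$. So their images under $I-Q_N$ form a $\frac35$-separated subset of a fixed ball in a fixed finite-dimensional space. This is impossible, because $|I_i|\to\infty$.
\end{proof}

\end{document}
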